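\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal{S}_*}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SF}{\mathbf{SF}}
\newcommand{\SpF}{\mathbf{SpF}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}
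\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Homogeneous functors and model categories]
{A short proof of the model-categorical classification of homogeneous functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biedermann, Chorny and R\"ondigs proved that the $n$-th derivative is a Quillen
equivalence between the finitary $n$-homogeneous model structure on small
spectrum-valued functors and spectra with $\Sigma_n$-action. We give a short
proof which quotes no theorem of functor calculus. The model structure is built
in one step: its fibrations are the objectwise fibrations with $n$-excisive
fiber, and its trivial fibrations are those with $(n-1)$-excisive fiber. The
Quillen equivalence then comes from an induction over cells and the pigeonhole
principle. Goodwillie's formula for finitary homogeneous functors is a
corollary instead of an input.
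\end{abstract}

\maketitle

\section{Introduction}

Goodwillie's calculus approximates a homotopy functor by a tower of polynomial
functors. Much of its usefulness comes from the classification of the layers: a
finitary $n$-homogeneous functor from pointed spaces to spectra has the form
$K\mapsto(E\wedge K^{\wedge n})_{h\Sigma_n}$ for a spectrum $E$ with
$\Sigma_n$-action \cite{Goo3}. Biedermann, Chorny and R\"ondigs lifted this
statement to model categories. They constructed a finitary $n$-homogeneous model
structure on the category $\Sp^{\cS}$ of small functors, and proved in
\cite[Theorem~9.7]{BCR} that
\[ \lambda_n\colon\Sp^{\Sigma_n}\longrightarrow\Sp^{\cS},\qquad
   E\longmapsto(E\wedge\mathrm{id}^n_{\mathrm{cof}})_{\Sigma_n}, \]
is a left Quillen equivalence. Here $\mathrm{id}^n_{\mathrm{cof}}$ is a cofibrant
model of $K\mapsto K^{\wedge n}$. In this paper we give a simpler proof of that
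theorem, including the existence of the model structure.

In \cite{BCR} the model structure is reached through a chain of localizations, a
transfer and a colocalization. The equivalence is then deduced from Goodwillie's
results on cross effects and multilinear functors \cite[3.1, 3.4, 5.8]{Goo3}.
The more general treatments in \cite{BR}, \cite{Per} and \cite[6.1.4]{Lur} also
pass through symmetric multilinear functors. Barnes and Eldred \cite{BE} replace
these by another intermediate model category. Our proof needs no intermediate
category and no localization theorem. It uses standard facts about spectra,
cubes and projective model structures, and two general criteria from Hovey's
book \cite{Hov}. From \cite{BCR} we take only definitions.

After the preliminaries of Section~\ref{sec:prelim}, we recall in
Section~\ref{sec:P} the excisive approximation $P_m$, in terms of which the
theorem is formulated. Its properties are due to Goodwillie \cite[\S1]{Goo3} and
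Lydakis \cite{Lyd}, and the key step was shortened by Rezk \cite{Rez}. We include
their arguments for completeness.

In Section~\ref{sec:model} we write down sets of maps $J_0,J_1,\dotsc$, where
$J_m$ detects the objectwise fibrations with $m$-excisive fiber. One argument
shows that $(J_m,J_n)$ generates a model structure whenever $m\le n$. For $m=0$
it is the $n$-excisive structure, and for $m=n-1$ it is the $n$-homogeneous one.
Generating sets of this kind, and the detection of fibrations on fibers, appear
in the work of Barnes and Roitzheim on stable localizations \cite{BRo}; for
excisive model structures see also \cite{BE,BBGJS}. The close relation between
the $n$-homogeneous and the $(n-1)$-excisive structure is known
\cite[\S6]{BR}, \cite[\S8]{Tag1}, \cite{Tag2}. In those papers it is derived
after the localizations have been constructed. Here it is the construction.

With this description, the Quillen equivalence in Section~\ref{sec:main} comes
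down to two facts. First, an $n$-excisive functor is $(n-1)$-excisive as soon as
it takes one particular $n$-cube of finite sets to a cartesian cube. For this we
borrow from the proof of \cite[3.4]{Goo3} the idea of collapsing the initial
vertex of a cube. Used twice, it does the work of \cite[3.3, 3.4, 5.8]{Goo3}.
Second, $(E\wedge K^{\wedge n})_{\Sigma_n}$ is $n$-excisive with derivative $E$.
This is an elementary count, a combinatorial form of the familiar calculation in
\cite[\S3]{Goo3}. We never need to check that this functor is $n$-reduced, to
identify the cofibrant objects, or to compare $\Sigma_n$-actions on cross
effects. A related use of the functors corepresenting cross effects, as
generators, is made in \cite{ABHS}.

\medskip
A \emph{space} is a pointed simplicial set, and $\cS$ is the category of spaces.
All functors of spaces are enriched over $\cS$, so they preserve the zero
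object. Cones and cylinders are reduced, ``contractible'' means weakly
contractible, and $\ul m=\{1,\dotsc,m\}$.

\section{Preliminaries on functors and cubes}\label{sec:prelim}

The category $\Sp$ of Bousfield--Friedlander spectra is a proper, simplicial,
cofibrantly generated model category \cite{BF,Hov2}. Fix sets $I_{\Sp}$ and
$J_{\Sp}$ of generating cofibrations and trivial cofibrations. Fix also an
enriched fibrant replacement $\fib$, such as
$(\fib E)_k=\colim_r\Omega^r\Sing|E_{k+r}|$. Filtered colimits of spectra
preserve stable equivalences and fibrant objects, and commute with finite
homotopy limits. Homotopy pushout squares and homotopy pullback squares
coincide. In particular, a fibration is trivial if and only if its fiber is
contractible.

Write $\SF$ and $\SpF$ for the categories of functors from finite spaces to
spaces and to spectra. A functor $\cS\to\Sp$ is \emph{small} if it is left Kan
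extended from a small full subcategory, or equivalently if it preserves
$\kappa$-filtered colimits for some regular cardinal $\kappa$. Small functors
form a category $\Sp^{\cS}$ which has all limits and colimits, computed pointwise
(compare \cite{DL}). The left Kan extension of a functor $X$ defined on finite
spaces is
\[ \bar X(L)=\colim_{K\subseteq L\text{ finite}}X(K). \]
It preserves filtered colimits and agrees with $X$ on finite spaces. In this way
we regard objects of $\SF$ and $\SpF$ as small functors when necessary.

Let $\cF$ be either $\Sp^{\cS}$ or $\SpF$. \emph{From now on, ``objectwise''
means ``at every finite space'', and a homotopy functor is one which preserves
weak equivalences of finite spaces.} We write $X\simeq *$ if $X$ is objectwise
contractible.

Give $\SF$ the projective model structure \cite[\S4]{DRO}, and let
$R^K=\map(K,-)$. For $C\in\SF$, the functor $C\wedge-\colon\Sp\to\cF$ has a right
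adjoint $\spt(C,-)$, and $\spt(R^K,X)=X(K)$. As usual, the Yoneda lemma and the
simplicial structure of $\Sp$ give two facts. If $C$ is cofibrant, $\spt(C,-)$
takes objectwise fibrations to fibrations. If $X$ is objectwise fibrant,
$\spt(-,X)$ takes objectwise equivalences between cofibrant objects to stable
equivalences.

An \emph{$m$-cube} is a diagram indexed by the subsets of $\ul m$; see
\cite[\S\S1--2]{Goo2}. The total fiber $\tfib\cY$ of a cube of spectra is its
iterated homotopy fiber, formed after fibrant replacement if necessary. The cube
is \emph{cartesian} if $\tfib\cY\simeq*$. Equivalently,
$\cY(\emptyset)\to\holim_{S\ne\emptyset}\cY(S)$ is an equivalence; equivalently,
the iterated mapping cone of $\cY$ is contractible. This holds, for example, if
all edges in one direction are equivalences.

A cube of spaces is \emph{strongly cocartesian} if its two-dimensional faces are
homotopy pushouts. Inclusions $A\subseteq B_j$ define such a cube
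$\langle A;B_1,\dotsc,B_m\rangle$, whose value at $S$ is the union of $A$ and the
$B_j$, $j\in S$, amalgamated along $A$. We call it a \emph{union cube}. By taking
mapping cylinders, every strongly cocartesian cube of finite spaces receives a
vertexwise weak equivalence from a union cube of finite spaces.

\begin{definition}
For $m\ge0$, let $\cT_m$ be a set of representatives for the weak equivalences
of finite spaces, viewed as $1$-cubes, and the strongly cocartesian
$(m+1)$-cubes of finite spaces. A functor $X\in\cF$ is \emph{$m$-excisive} if
$X(\cX)$ is cartesian for all $\cX\in\cT_m$.
\end{definition}

An $m$-excisive functor is $(m+1)$-excisive, since a strongly cocartesian cube is
a map between two smaller ones. Since $X(*)=*$, the functor $X$ is $0$-excisive
if and only if $X\simeq*$.

For a cube $\cX$ of finite spaces, let $C_\cX\in\SF$ be the iterated mapping cone
of the contravariant cube $S\mapsto R^{\cX(S)}$. It is a finite cell complex, so
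it is cofibrant and $\spt(C_\cX,-)$ preserves filtered colimits. Since
$\spt(-,X)$ turns mapping cones into homotopy fibers,
\begin{equation}\label{eq:C}
 \spt(C_\cX,X)=\tfib X(\cX)\qquad\text{for objectwise fibrant }X.
\end{equation}

\begin{lemma}\label{lem:cone}
Let $L_1,\dotsc,L_m$ be subspaces of $L$. The iterated mapping cone of the cube
$S\mapsto L\cap\bigcap_{j\in S}L_j$ maps to $L/(L_1\cup\dots\cup L_m)$ by a weak
equivalence.
\end{lemma}

\begin{proof}
Put $L'=L_1\cup\dots\cup L_{m-1}$. By induction the iterated cone is equivalent
to the cone of the injection $L_m/(L_m\cap L')\to L/L'$, hence to its quotient.
\end{proof}

\section{The $m$-excisive approximation}\label{sec:P}

Let $K\star U$ be the space $K$ with one cone attached for each element of the
finite set $U$. Thus $K\star U=K\wedge(S^0\star U)$, and $U\mapsto K\star U$ is a
union cube. For objectwise fibrant $Y\in\SpF$ there is a natural map
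\[ t_Y\colon Y(K)\longrightarrow
   T_mY(K):=\holim_{\emptyset\ne U\subseteq\ul{m+1}}Y(K\star U). \]
Let $T_m^\infty Y$ be the colimit of $Y\to T_mY\to T_m^2Y\to\dotsb$.

\begin{definition}
For $X\in\cF$ and finite $K$, put $X^h(K)=\fib\bar X(\Sing|K|)$, where $\bar X$
is formed from the restriction of $X$ to finite spaces. Define objects of $\SpF$
by
\[ P_mX=T_m^\infty(X^h),\qquad M_{m+1}X=\hofib(p_X\colon X\to P_mX), \]
where $p_X$ is the canonical map. The functor $P_mX$ is objectwise fibrant.
\end{definition}

Call a functor $H\colon\cF\to\SpF$ \emph{exact} if it preserves objectwise
equivalences and objectwise homotopy pushouts, and preserves the zero object and
filtered colimits up to objectwise equivalence. Then $H(f)$ is an objectwise
equivalence if and only if $H$ takes the homotopy fiber of $f$, or its homotopy
cofiber, to an objectwise contractible functor. Both $P_m$ and $M_{m+1}$ are
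exact, being assembled from evaluations, fibrant replacement, filtered colimits
and finite homotopy limits.

\begin{proposition}[Goodwillie, Lydakis]\label{prop:P}
Let $X\in\cF$ and $m\ge0$.
\begin{enumerate}
\item The functor $P_mX$ is $m$-excisive.
\item The map $p_X$ is an objectwise equivalence if and only if $X$ is
$m$-excisive.
\item The map $P_m(p_X)$ is an objectwise equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
Weak equivalences of Kan complexes are simplicial homotopy equivalences, so
$\bar X$ preserves them. Hence $X^h$ is a homotopy functor. Below, $Y$ denotes
any objectwise fibrant homotopy functor, such as $T_m^kX^h$.

(1) We follow \cite{Rez}. Let $\cX$ be a union $(m+1)$-cube. Let $\cX_U(S)$ be
the union along $\cX(S)$ of the mapping cylinders of
$\cX(S)\to\cX(S\cup\{u\})$, $u\in U$. Collapsing the cylinders, or their far
ends, gives maps natural in $S$ and $U$,
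\[ \cX(S\cup U)\xleftarrow{\ \simeq\ }\cX_U(S)\longrightarrow\cX(S)\star U. \]
By the left map, $Y(\cX_U)$ is cartesian for $U\ne\emptyset$, since its edges in
a direction $u\in U$ are equivalences. By the right map, $Y(\cX)\to T_mY(\cX)$
factors through the cartesian cube $\holim_{U\ne\emptyset}Y(\cX_U)$. So
$\tfib T_m^\infty Y(\cX)$ is a sequential colimit along maps which vanish on
homotopy groups. Thus $T_m^\infty Y$ is $m$-excisive.

(2) Suppose $X$ is a homotopy functor. Embed a finite space $K$ in a Kan complex
$K'$ by filling horns. Then $K'$ is the filtered union of subspaces obtained from
$K$ by finitely many fillings, so $X(K)\to\bar X(K')$ is an equivalence. The map
$K\to\Sing|K|$ extends to a weak equivalence on $K'$. Hence $X\to X^h$ is an
objectwise equivalence. If $X$ is $m$-excisive, so are all the maps
$T_m^kX^h\to T_m^{k+1}X^h$, by induction on $k$. The converse follows from (1).

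(3) For a Kan complex $L$, the map
$\bar X(L)\to\overline{X^h}(L)\simeq\bar X(\Sing|L|)$ is an equivalence. Hence
$(-)^h$, and therefore $P_m$, takes $X\to X^h$ to an objectwise equivalence. By
exactness it remains to treat the maps $t_Y$. Here we may replace $P_m$ by
$T_m^\infty$, because $Y\simeq Y^h$ and $T_mY\simeq(T_mY)^h$. Now $T_m^\infty$
commutes with finite homotopy limits and with precomposition by
$-\wedge(S^0\star U)$, naturally in $U$. This identifies $T_m^\infty(t_Y)$ with
$t_{T_m^\infty Y}$, which is an objectwise equivalence since $T_m^\infty Y$ is
$m$-excisive.
\end{proof}

\begin{corollary}\label{cor:acyclic}
If $m\le n$, $\cX\in\cT_n$, and $E$ is a cofibrant spectrum, then
$P_m(C_\cX\wedge E)\simeq*$.
\end{corollary}

\begin{proof}
Put $V=C_\cX\wedge E$. Since $P_mV$ is $n$-excisive, the fibrant spectrum
$\spt(C_\cX,P_mV)$ is contractible by \eqref{eq:C}. So the adjoint of $p_V$
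extends over the cone on $E$, and $p_V$ extends over the cone on $V$. The
objectwise equivalence $P_m(p_V)$ therefore factors through an objectwise
contractible functor.
\end{proof}

\section{The $n$-excisive and $n$-homogeneous structures}\label{sec:model}

We recall the classes of maps from \cite[\S9]{BCR}.

\begin{definition}\label{def:classes}
Let $n\ge1$. A map $f$ in $\cF$ is
\begin{enumerate}
\item a \emph{finitary cofibration} if it has the left lifting property with
respect to objectwise trivial fibrations;
\item a \emph{finitary $n$-excisive equivalence} if $P_n(f)$ is an objectwise
equivalence;
\item a \emph{finitary $n$-excisive fibration} if it has the right lifting
property with respect to the maps satisfying both (1) and (2);
\item a \emph{finitary $n$-homogeneous equivalence} if $P_nM_n(f)$ is an
objectwise equivalence.
\end{enumerate}
The \emph{finitary $n$-homogeneous structure} has the fibrations (3) and the
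weak equivalences (4).
\end{definition}

Letting $K$ run through a skeleton of the finite spaces, put
\[ J_m=\{R^K\wedge j\mid j\in J_{\Sp}\}\ \cup\
       \{C_\cX\wedge i\mid \cX\in\cT_m,\ i\in I_{\Sp}\}. \]
Write $J_m$-inj for the maps with the right lifting property with respect to
$J_m$.

\begin{lemma}\label{lem:inj}
A map lies in $J_m$-{\rm inj} if and only if it is an objectwise fibration with
$m$-excisive fiber.
\end{lemma}

\begin{proof}
By adjunction, $f$ lifts against the first set if and only if it is an
objectwise fibration. In that case let $Z$ be its fiber. Then $\spt(C_\cX,f)$ is
a fibration with fiber $\tfib Z(\cX)$. It lifts against $I_{\Sp}$ if and only if
this fiber is contractible.
\end{proof}

\begin{theorem}\label{thm:model}
Let $0\le m\le n$. There is a model structure $\cF_{m,n}$ on $\cF$ with
generating cofibrations $J_m$ and generating trivial cofibrations $J_n$, in which
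$f$ is a weak equivalence if and only if $P_nM_{m+1}(f)$ is an objectwise
equivalence.
\end{theorem}

\begin{proof}
Let $H$ be the exact functor $P_nM_{m+1}$ and $W$ the proposed class of weak
equivalences. This class has the two-out-of-three property and is closed under
retracts. The domains of $J_m$ and $J_n$ are small, since all spectra are small
and $\spt(R^K,-)$ and $\spt(C_\cX,-)$ preserve filtered colimits. Under these
conditions, the recognition theorem \cite[2.1.19]{Hov} gives the model structure
provided that
\[ J_m\text{-inj}=W\cap J_n\text{-inj}\qquad\text{and}\qquad
   J_n\text{-cell}\subseteq W. \]

By Lemma~\ref{lem:inj}, both sides of the equation consist of objectwise
fibrations with $n$-excisive fiber. Let $f$ be such a map and $Z$ its fiber. Then
$M_{m+1}Z$ is $n$-excisive, so $HZ\simeq M_{m+1}Z$. By
Proposition~\ref{prop:P}(2) this is objectwise contractible if and only if $Z$ is
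$m$-excisive. Thus $f\in W$ if and only if $f\in J_m$-inj.

A pushout of a map in $J_n$ is an objectwise cofibration. Its cofiber $V$ is
either objectwise contractible or of the form $C_\cX\wedge E$, with
$\cX\in\cT_n$ and $E$ cofibrant. By Corollary~\ref{cor:acyclic} we have
$P_mV\simeq*$ and hence $HV\simeq P_nV\simeq*$. So the pushout lies in $W$.
Transfinite composites of such maps lie in $W$ because $H$ preserves filtered
colimits.
\end{proof}

\begin{corollary}\label{cor:hom}
For $n\ge1$, the finitary $n$-homogeneous structure is the model structure
$\cF_{n-1,n}$. Its fibrations are the objectwise fibrations with $n$-excisive
fiber, and its trivial fibrations are those with $(n-1)$-excisive fiber.
\end{corollary}

\begin{proof}
The class $J_0$-inj consists of the objectwise trivial fibrations, and
$M_1X\simeq X$ because $P_0X\simeq*$. So the cofibrations and weak equivalences
of $\cF_{0,n}$ are the classes (1) and (2) of Definition~\ref{def:classes}. Its
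class of fibrations $J_n$-inj is therefore the class (3). These are also the
fibrations of $\cF_{n-1,n}$, whose weak equivalences are the class (4). Now apply
Lemma~\ref{lem:inj}.
\end{proof}

\section{Spectra with $\Sigma_n$-action and the Quillen equivalence}
\label{sec:main}

Fix $n\ge1$. In the model category $\Sp^{\Sigma_n}$, fibrations and weak
equivalences are those of the underlying spectra. Let $N(K)=K^{\wedge n}$. Choose
a $\Sigma_n$-object $Q=\mathrm{id}^n_{\mathrm{cof}}$ of $\SF$ whose underlying
object is cofibrant, with an equivariant objectwise equivalence $Q\to N$. This
covers every finitary cofibrant choice of $\mathrm{id}^n_{\mathrm{cof}}$, which
is what is used in \cite[Theorem~9.7]{BCR}. We obtain adjoint functors
\[ \lambda_n\colon\Sp^{\Sigma_n}\rightleftarrows\cF:\!\rho_n,\qquad
   \lambda_nE=(E\wedge Q)_{\Sigma_n},\quad\rho_nX=\spt(Q,X). \]

Let $\cK$ be the $n$-cube $S\mapsto(\ul n\setminus S)_+$, whose maps send the
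removed elements to the basepoint. The space $R^{\cK(S)}(K)\subseteq K^n$
consists of the tuples whose coordinates in $S$ are at the basepoint. So
Lemma~\ref{lem:cone} gives an objectwise equivalence $C_\cK\to N$ extending the
quotient map $K^n\to K^{\wedge n}$. Ignoring the group action, factor
$Q\vee C_\cK\to N$ as a cofibration to some $Q'$ followed by a trivial fibration.
For objectwise fibrant $X$ this yields equivalences
\begin{equation}\label{eq:rho}
 \rho_nX\xleftarrow{\ \simeq\ }\spt(Q',X)\xrightarrow{\ \simeq\ }\tfib X(\cK),
\end{equation}
compatible with the maps from $\spt(N,X)$.

\begin{lemma}\label{lem:vanish}
An $n$-excisive functor $Z$ is $(n-1)$-excisive if and only if $Z(\cK)$ is
cartesian.
\end{lemma}

\begin{proof}
Write $\tau(A;B_1,\dotsc,B_n)$ for the total fiber of $Z$ on a union cube of
finite spaces, and omit $A$ if $A=*$. Collapsing $A$ is a map of $n$-cubes which
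forms a strongly cocartesian $(n+1)$-cube. As $Z$ is $n$-excisive,
\begin{equation}\label{eq:collapse}
 \tau(A;B_1,\dotsc,B_n)\simeq\tau(B_1/A,\dotsc,B_n/A).
\end{equation}
The cube $\cK$ receives a vertexwise equivalence from the union cube in which
$A=\ul n_+$, and $B_j$ is $A$ with an edge joining $j$ to the basepoint. So $\cK$
is strongly cocartesian, which proves ``only if'', and
$\tfib Z(\cK)\simeq\tau(S^1,\dotsc,S^1)$.

Fix finite spaces $K_2,\dotsc,K_n$. Let $G(K)$ be the total fiber of the
$(n-1)$-cube $S\mapsto Z(K\vee\bigvee_{j\in S}K_j)$, $S\subseteq\{2,\dotsc,n\}$.
For $K\subseteq L$, a second use of \eqref{eq:collapse} gives
\[ \hofib\bigl(G(K)\to G(L)\bigr)\simeq
   \tau(K;L,K\vee K_2,\dotsc,K\vee K_n)\simeq\tau(L/K,K_2,\dotsc,K_n). \]
The composite $G(*)\to G(K)\to G(L)$ therefore yields a fiber sequence
\[ \tau(K,K_2,\dotsc,K_n)\to\tau(L,K_2,\dotsc,K_n)\to\tau(L/K,K_2,\dotsc,K_n). \]
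Suppose that $\tau(S^1,K_2,\dotsc,K_n)\simeq*$. Taking for $K$ a sphere and for
$L$ its cone shows that $\tau(S^d,K_2,\dotsc,K_n)\simeq*$ for all $d\ge0$. By
induction over cells, $\tau(K,K_2,\dotsc,K_n)\simeq*$ for all finite $K$. The
same argument applies in each variable.

Hence, if $Z(\cK)$ is cartesian, we may replace the circles in
$\tau(S^1,\dotsc,S^1)\simeq*$ by arbitrary finite spaces, one at a time. By
\eqref{eq:collapse}, $Z$ then takes every union $n$-cube to a cartesian cube.
\end{proof}

\begin{lemma}\label{lem:unit}
Let $E\in\Sp^{\Sigma_n}$ be cofibrant, and define $\Lambda,X\in\SpF$ by
$\Lambda(K)=(E\wedge K^{\wedge n})_{\Sigma_n}$ and $X=\fib\circ\Lambda$.
\begin{enumerate}
\item The canonical map $\lambda_nE\to X$ is an objectwise equivalence, and $X$
is $n$-excisive.
\item Its adjoint $E\to\rho_nX$ is a stable equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In each level of $E$ the action is free away from the basepoint. So
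$(E\wedge-)_{\Sigma_n}$ takes equivariant maps which are weak equivalences to
level equivalences. Thus $\lambda_nE\to\Lambda$ is an objectwise equivalence, and
$\Lambda$ is a homotopy functor. Since $(E\wedge-)_{\Sigma_n}$ also commutes with
mapping cones, it remains to see that the iterated cone of $\cX^{\wedge n}$ is
contractible for every union $(n+1)$-cube $\cX$.

Let $B$ be the final vertex of $\cX$, and $B^{(j)}=\cX(\ul{n+1}\setminus\{j\})$.
Then $\cX^{\wedge n}$ is the cube of intersections of the subspaces
$(B^{(j)})^{\wedge n}\subseteq B^{\wedge n}$. A simplex of $B$ lies outside at
most one of the $n+1$ subspaces $B^{(j)}$, so any $n$ simplices lie in a common
one. Hence the $(B^{(j)})^{\wedge n}$ cover $B^{\wedge n}$, and
Lemma~\ref{lem:cone} applies.

(2) The adjoint factors through $\spt(N,X)$. By \eqref{eq:rho} it suffices to
show that the first map in
\[ E\xrightarrow{\ u\ }\tfib X(\cK)\xrightarrow{\ v\ }X(\ul n_+) \]
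is an equivalence, where $v$ is the projection to the initial vertex. By the
Yoneda lemma, $vu$ is given by $e\mapsto[e\wedge(1,\dotsc,n)]$.

The elements of $\cK(S)^{\wedge n}$ other than the basepoint are the functions
$\ul n\to\ul n\setminus S$. Sorting them by their image $T$ splits the cube
$\Lambda(\cK)$ as a finite wedge of cubes $\cY_T$, with
\[ \cY_T(S)=\begin{cases}
   \bigl(E\wedge\{\text{surjections }\ul n\to T\}_+\bigr)_{\Sigma_n}
     &\text{if }S\cap T=\emptyset,\\
   *&\text{otherwise.}\end{cases} \]
If $j\notin T$, the edges of $\cY_T$ in direction $j$ are identities, so $\cY_T$
is cartesian. The remaining cube $\cY_{\ul n}$ has $E$ at its initial vertex and
$*$ elsewhere. So on homotopy groups, $v$ is an isomorphism onto the summand
$\pi_*\cY_{\ul n}(\emptyset)$ of $\pi_*X(\ul n_+)$. The same is true of $vu$, by
the formula above. Hence $u$ is a stable equivalence.
\end{proof}

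\begin{theorem}\label{thm:main}
Give $\cF=\Sp^{\cS}$, or $\cF=\SpF$, the finitary $n$-homogeneous model
structure. Then $\lambda_n\colon\Sp^{\Sigma_n}\to\cF$ is a left Quillen
equivalence.
\end{theorem}

\begin{proof}
By \eqref{eq:rho} and Lemma~\ref{lem:vanish}, an objectwise fibrant $n$-excisive
functor $Z$ satisfies
\begin{equation}\label{eq:kernel}
 \rho_nZ\simeq*\iff Z\text{ is $(n-1)$-excisive}.
\end{equation}
The functor $\rho_n$ preserves fibers and takes objectwise fibrations to
fibrations. By Corollary~\ref{cor:hom} and \eqref{eq:kernel} it preserves
fibrations and trivial fibrations, so it is a right Quillen functor.

By \cite[1.3.16]{Hov}, a Quillen pair is a Quillen equivalence if the derived
unit is a weak equivalence on cofibrant objects and the right adjoint reflects
weak equivalences between fibrant objects. Lemma~\ref{lem:unit}(1) provides a
fibrant replacement of $\lambda_nE$, and Lemma~\ref{lem:unit}(2) is then the
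first condition. For the second, let $f$ be a map of fibrant objects such that
$\rho_n(f)$ is an equivalence. Its homotopy fiber $Z$ is objectwise fibrant and
$n$-excisive, and $\rho_nZ\simeq*$. By \eqref{eq:kernel}, $Z$ is
$(n-1)$-excisive, so $M_nZ\simeq*$. By exactness, $P_nM_n(f)$ is an objectwise
equivalence.
\end{proof}

Call $X\in\cF$ \emph{$n$-homogeneous} if it is $n$-excisive and
$P_{n-1}X\simeq*$.

\begin{corollary}[Goodwillie]
The functor $\lambda_nE$ is $n$-homogeneous for cofibrant $E$. Every objectwise
fibrant $n$-homogeneous functor $X$ is objectwise equivalent to
$K\mapsto(\rho_nX\wedge K^{\wedge n})_{h\Sigma_n}$.
\end{corollary}

\begin{proof}
The cofibrations of $\cF_{n-1,n}$ are the trivial cofibrations of $\cF_{0,n-1}$,
since both classes are generated by $J_{n-1}$. Hence
$P_{n-1}\lambda_nE\simeq*$, and $\lambda_nE$ is $n$-excisive by
Lemma~\ref{lem:unit}. If $E\to\rho_nX$ is a cofibrant replacement, then
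$\lambda_nE\to X$ is a finitary $n$-homogeneous equivalence by
Theorem~\ref{thm:main}. It is an objectwise equivalence because
$P_nM_nY\simeq Y$ naturally for $n$-homogeneous $Y$.
\end{proof}

\begin{remark}
The case $\cF=\Sp^{\cS}$ of Theorem~\ref{thm:main} is \cite[Theorem~9.7]{BCR}.
The case $\cF=\SpF$ is the variant stated without details in the last remark of
that paper. The proof did not require the action on $Q$ to be free, so one may
take $Q=C_\cK$ with its permutation action. On objectwise fibrant functors,
$\rho_n$ is then exactly the $n$-th homotopy cross effect at
$(S^0,\dotsc,S^0)$.
\end{remark}

\end{document}
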